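\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Perf}{\mathrm{Perf}}
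\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Kfl}{\mathrm{Kfl}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\tfib}{tfib}

\begin{document}

\title{Kummer flat K-theory of log regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19E08, 14A21, 14F08, 19D35}
\keywords{Kummer flat K-theory, root stacks, semi-orthogonal decompositions, log regular schemes, homotopy invariance}

\begin{abstract}
We compute the Kummer flat K-theory of log regular schemes, in any characteristic. We prove that it is homotopy invariant, and that it is the compactly supported twisted K-theory of the space of parabolic weights. This extends the structure theorems of Hagihara, Nizio{\l} and Scherotzke--Sibilla--Talpo from normal crossing divisors to all toroidal singularities. The proof combines a semi-orthogonal decomposition for the infinite root stack, whose factors are unchanged by resolution of singularities, with an integral formula for the homotopy K-theory of tame stacks with abelian stabilizers. As an application we extend Gubeladze's nilpotence theorem from normal monoid algebras to log regular local rings.
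\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kummer flat K-theory} of a log scheme is the K-theory of its Kummer flat topos or, equivalently \cite{TV}, of its infinite root stack. For a regular scheme with a simple normal crossing divisor, Hagihara \cite{Ha} and Nizio{\l} \cite{Ni1} showed that the Kummer \'etale and Kummer flat theories are sums of copies of the K-theory of the strata. Scherotzke, Sibilla and Talpo lifted this splitting to a semi-orthogonal decomposition \cite{SST1}, and approached non-simple normal crossing divisors by gluing such decompositions \cite{SST2}.

The nonsingular objects of log geometry, however, are Kato's \emph{log regular} schemes \cite{Ka}. They include all toroidal varieties and all log smooth models over a discrete valuation ring, and their underlying schemes are usually singular. In this paper we determine the Kummer flat K-theory of all of them. The main points are the following.
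\begin{enumerate}
\item Kummer flat K-theory is homotopy invariant on log regular schemes. This is the logarithmic form of Quillen's theorem on regular schemes. For simplicial log structures it reduces to that theorem, because the infinite root stack is then a limit of regular stacks. No such reduction is possible in general (Example \ref{ex:cube}).
\item There is an integral formula for Kummer flat K-theory, which specializes to that of Hagihara and Nizio{\l}. Beyond normal crossings, the only earlier structure theorem known to us is a formula with complex coefficients for certain simplicial log structures in characteristic zero \cite{SST1}.
\item Adjoining all roots of the monomials to a log regular local ring gives a K-regular ring. The corresponding statement for monoid algebras is the nilpotence conjecture, proved by Gubeladze in characteristic zero \cite{Gu} and by Corti\~nas, Haesemeyer, Walker and Weibel in general \cite{CHWW1,CHWW2}. We recover it for normal monoids, with no use of cyclic homology.
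\item The general answer has features that are absent for simple normal crossings. It involves \'etale covers of the strata and Brauer classes on them, and negative K-groups can have infinite rank. The covers already occur for non-simple normal crossings, where they require a correction to the formula of \cite{SST2} (Example \ref{ex:nc}).
\end{enumerate}

\subsubsection*{\textbf{Semi-orthogonal decompositions of infinite root stacks}}
Write $X_n$ for the $n$-th root stack of a log regular scheme $X$, and $X_\infty$ for the infinite one. Each $X_n$ is as singular as $X$, and the known decompositions of $\Perf(X_n)$ are not available. In the limit, on the other hand, the ideals of the strata become idempotent. This gives a decomposition of the large category $\Qcoh(X_\infty)$. Its factors are in general not generated by perfect complexes, but they are dualizable, so they have K-theory in the sense of Efimov \cite{Ef}. Our first theorem says that they do not see the singularities of $X$.

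\begin{mainthm}[Proposition \ref{prop:sod}, Theorem \ref{thm:inv}, Corollary \ref{cor:filt}]\label{thmA}
Let $X$ be a log regular scheme. There is a semi-orthogonal decomposition
$$\Qcoh(X_\infty)=\langle \cC_d,\ldots,\cC_0\rangle,$$
indexed by the codimensions of the strata, with the following properties.
\begin{enumerate}
\item For each $r$ there is a tower $(Y_n)$ of regular tame stacks with simple normal crossing boundary, proper over $X$, such that $\cC_r$ is equivalent to the kernel of $\Qcoh(Y_\infty)\to\Qcoh(\partial Y_\infty)$.
\item For every localizing invariant $E$, the object $E(X_\infty)$ has a finite filtration with graded pieces
$$E(\cC_r)\simeq \varinjlim_n\ \tfib_I E(Y_{n,I}),$$
where the total fiber is taken over the cube of intersections $Y_{n,I}$ of boundary components of $Y_n$.
\end{enumerate}
\end{mainthm}

The category $\cC_0$ is due to Vaintrob \cite{Va}. Working in characteristic zero and using mirror symmetry, he discovered its invariance under toroidal modifications and studied the Hochschild homology of $X_\infty$. A complete proof of the underlying toric mirror theorem is given by Kuwagaki and Zhang \cite{KZ}. Related dualizable categories appear in current work on logarithmic Hochschild homology, see the introduction of \cite{HL}. We need invariance for all the factors and in mixed characteristic, and we give a direct algebraic proof. The idea is that taking roots of the generators of an ideal does not change their number, so that Beilinson's decomposition of one fixed projective space gives bounds which are uniform in $n$. The K-theory of perfect schemes \cite{BS,AMM} was a guiding analogy.

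\subsubsection*{\textbf{Homotopy K-theory of abelian orbifolds}}
Let $p\colon\cX\to X$ be a tame stack with abelian stabilizers over its coarse space. The characters of the stabilizers form an algebraic space $\Lambda=R^1p_*\bG_m$, which is \'etale over $X$ and usually not separated. It carries a gerbe $\alpha$, the obstruction to a universal line bundle. We write $\KH_c(\Lambda/X,\alpha)$ for its twisted homotopy K-theory with proper supports over $X$ (Definition \ref{def:KHc}).

\begin{mainthm}[Theorem \ref{thm:FM}]\label{thmB}
The universal twisted line bundle induces an equivalence
$$\KH_c(\Lambda/X,\alpha)\simeq \KH(\cX).$$
\end{mainthm}

The decompositions of orbifold K-theory of Vistoli \cite{Vi} and of Tabuada and Van den Bergh \cite{TVdB} are indexed by the elements, or the cyclic subgroups, of the stabilizers, and require inverting their orders. Theorem \ref{thmB} is indexed by characters. It is integral and needs no smoothness assumption. A topological precedent for $\Lambda$ is the non-Hausdorff spectrum of a crossed product by an abelian group \cite{Wi}.

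\subsubsection*{\textbf{Applications to Kummer flat K-theory}}
For the infinite root stack of a log scheme with characteristic sheaf $\overline M$, the space $\Lambda$ is the \'etal\'e space of the sheaf of \emph{parabolic weights} $\overline M{}^{\gp}\otimes\bQ/\bZ$.

\begin{mainthm}[Theorem \ref{thm:main}]\label{thmC}
Let $X$ be a log regular scheme. For all $s\geq 0$ there are natural equivalences
$$K_{\Kfl}(X\times\bA^s)\simeq K_{\Kfl}(X)\simeq \KH_c(\Lambda/X,\alpha).$$
For an arbitrary fs log scheme $X$, the last spectrum is the Kummer flat homotopy K-theory of $X$.
\end{mainthm}

Rationally the twist disappears, and $K_{\Kfl}(X)$ becomes the motivic cohomology of $X$ with coefficients in the sheaf of group rings $\bQ[\Lambda]$ (Corollary \ref{cor:rat}).

\subsection*{Conventions}
The letter $X$ denotes a noetherian scheme of finite dimension. Log structures are fine and saturated (fs) and are taken in the \'etale topology. Charts have torsion-free associated group. Functors between categories of sheaves are derived, while fiber products of schemes and stacks are classical. We write $K$ for non-connective K-theory and $\KH$ for Weibel's homotopy K-theory \cite{We}.

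\section{Preliminaries}

\subsection{Categories}
A \emph{localizing invariant} is a functor $E$, from small idempotent complete stable $\infty$-categories to a presentable stable $\infty$-category, which preserves filtered colimits and takes exact sequences to fiber sequences. Examples are $K$, topological Hochschild homology, and
$$N_s(\cC)=\mathrm{cofib}\big(K(\cC)\to K(\cC[t_1,\ldots,t_s])\big).$$
A $\bZ$-linear category $\cC$ is \emph{K-regular} if $N_s(\cC)=0$ for all $s$. In that case $K(\cC)\simeq \KH(\cC)$.

A presentable stable category is \emph{dualizable} if it is a retract of a compactly generated one. A functor is \emph{strongly continuous} if it has a colimit-preserving right adjoint.

\begin{theorem}[Efimov {\cite[Sections 1 and 4]{Ef}}]\label{thm:Ef}
Every localizing invariant $E$ extends to dualizable categories and strongly continuous functors, with $E(\mathrm{Ind}\,\cC)\simeq E(\cC)$. If $q\colon\cD\to\cD'$ is such a functor and its right adjoint is fully faithful, then $\ker q$ is dualizable and $E(\ker q)\to E(\cD)\to E(\cD')$ is a fiber sequence.
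\end{theorem}

We will apply this to compactly generated symmetric monoidal categories $\cD$. A commutative algebra $A$ in $\cD$ is \emph{idempotent} if its unit induces an equivalence $A\simeq A\otimes A$. Then $\Mod_A(\cD)$ is a full subcategory of $\cD$, and $A\otimes-\colon\cD\to\Mod_A(\cD)$ is a functor as in Theorem \ref{thm:Ef}.

\subsection{Root stacks}\label{sec:root}
Fix integers $1=n_1<n_2<\cdots$, each dividing the next. The letter $n$ always denotes a member of this sequence, and we set $\Gamma=\bigcup_n\frac1n\bZ$. For a monoid $P$ we put $P_n=\frac1nP$ and $P_\infty=\bigcup_n P_n$, and we let $\mu_n(P)$ be the Cartier dual of $P_n^{\gp}/P^{\gp}$.

Let $X$ be a log scheme and $X_n$ its $n$-th root stack \cite{BV,TV}. If $X=\Spec R$ has a chart $P\to R$, written $a\mapsto t^a$, then
\begin{equation}\label{eq:chart}
X_n=[\Spec R_n/\mu_n(P)],\qquad \Spec R_n=\Spec R\times_{\Spec\bZ[P]}\Spec\bZ[P_n].
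\end{equation}

A \emph{tower} is an inverse system of stacks $Y_n$ with compatible schematic, separated, finite type maps $Y_n\to X_n$, such that $Y_{n'}\to Y_n\times_{X_n}X_{n'}$ is affine for $n\mid n'$. The $Y_n$ are tame with separated diagonal, so $\Qcoh(Y_n)=\mathrm{Ind}\,\Perf(Y_n)$ by \cite{HR}, see \cite[Section 3]{HK}. We set
$$\Perf(Y_\infty)=\varinjlim_n\Perf(Y_n),\qquad \Qcoh(Y_\infty)=\mathrm{Ind}\,\Perf(Y_\infty),$$
and $E(Y_\infty)=E(\Perf(Y_\infty))=\varinjlim_nE(Y_n)$. Following \cite{SST1,SST2}, the Kummer flat K-theory $K_{\Kfl}(X)$ is $K(X_\infty)$ for $\Gamma=\bQ$. In characteristic $p$, the choice $\Gamma=\bZ_{(p)}$ gives Kummer \'etale K-theory. Our theorems hold for every $\Gamma$.

Compact and dualizable objects of $\Qcoh(Y_\infty)$ coincide. Hence, for a morphism of towers $g$, the right adjoint $g_*$ of $g^*$ preserves colimits and satisfies the projection formula.

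Let $x$ be a geometric point of $X$. Let $R$ be the strict henselization at $x$, put $P=\overline M_x$, and choose a chart $P\to R$. The schemes $Y^{(n)}=Y_n\times_{X_n}\Spec R_n$ have affine transition maps. We call their limit $Y^{(\infty)}$ the \emph{local model} of the tower at $x$.

\begin{lemma}\label{lem:local}
Let $g\colon (Y_n)\to (Z_n)$ be a morphism of towers.
\begin{enumerate}
\item The functor $g_*$ commutes with restriction to local models.
\item An object of $\Qcoh(Y_\infty)$ which vanishes on all local models is zero.
\item If every $g_n$ is a closed immersion, then $\Qcoh(Y_\infty)$ is the category of $g_*\cO$-modules in $\Qcoh(Z_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact object $G$ comes from compatible perfect complexes $G_n$ for large $n$. Testing against compact objects shows that
$$g_*G\simeq\varinjlim_n\,(g_{n*}G_n)|_{Z_\infty}.$$
The same formula holds on local models. So (1) follows from flat base change when $G$ is compact, and from continuity of $g_*$ in general.

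For (2), let $q\colon Y_\infty\to X$ be the projection. The map
$$H^*(q_*G\otimes R)\to H^*(Y^{(\infty)},G)$$
is injective. Indeed, for compact $G$ it is the filtered colimit of the inclusions of the $\mu_n(P)$-invariants in $H^*(Y^{(n)},G_n)$, and both sides commute with filtered colimits in $G$. If $G$ vanishes on all local models, it follows that $q_*(H^\vee\otimes G)=0$ for every compact $H$. Hence $G=0$.

In case (3) the image of $g^*$ generates, so $g_*$ is conservative. We conclude by the Barr--Beck theorem and the projection formula.
\end{proof}

\subsection{Log regular schemes}
A log scheme $X$ is \emph{log regular} if, for all $x,R,P$ as above, the ring $R/(t^a:a\neq0)$ is regular of dimension $\dim R-\operatorname{rank}P^{\gp}$. We use the following results of Kato \cite[Sections 4, 6--8, 10 and 11]{Ka} and Nizio{\l} \cite{Ni2}.
\begin{enumerate}[label=(L\arabic*)]
\item A log regular scheme is normal. The locus where the log structure is trivial is dense and determines the log structure. The scheme is regular if and only if all the monoids $\overline M_x$ are free.
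\item If $Q$ is a chart of a log regular scheme, every radical ideal of $Q$ cuts out a reduced subscheme. For a face $F\subset Q$, the ideal $Q\setminus F$ cuts out a log regular scheme with chart $F$.
\item Log regularity passes to generizations and to log smooth schemes. A log blow-up $f$ of a log regular scheme satisfies $f_*\cO\simeq\cO$.
\item Every log regular scheme has a log blow-up which is regular and has simple normal crossing boundary.
\end{enumerate}
If $X$ is log regular, then so are the rings $R_n$ in its local models, with charts $P_n$. Indeed $R\to R_n$ is finite and injective, and the two rings have the same quotient by the nonconstant monomials. By (L2), a radical monomial ideal therefore defines a reduced $\mu_n(P)$-invariant subscheme. Such a subscheme is the pull-back of the reduced substack with the same support, even if $\mu_n(P)$ is not smooth. We use this below without further comment.

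\section{Semi-orthogonal decompositions of infinite root stacks}\label{sec:sod}

In this section $X$ is log regular. We first construct the decomposition of Theorem \ref{thmA}, and then compare its factors with categories attached to regular stacks.

\subsection{The idempotent algebras of the strata}
Let $C$ be a ring and $f\in C$ an element with a compatible system of roots $f^{1/n}$. Let $I_f$ be the colimit over $n$ of copies of $C$, with transition maps $f^{1/n-1/n'}$. The elements $f^{1/n}$ define a map $I_f\to C$, whose cone we denote by $C\dq f$.

In the universal case $C=\bZ[\Gamma_{\geq0}]$, the module $I_f$ is a flat ideal equal to its square. By base change, $C\dq f$ is always an idempotent algebra. Note also that $I_{ff'}\simeq I_f\otimes I_{f'}$.

\begin{lemma}\label{lem:idem}
Let $\Spec C$ be a log scheme with chart $Q$. Assume that the rings $C_n$ defined as in \eqref{eq:chart} are log regular, and put $C_\infty=\varinjlim C_n$. Given $m_1,\ldots,m_s\in Q$, let $V_n\subset\Spec C_n$ be the reduced vanishing locus of the $t^{m_i}$. Then
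$$\varinjlim_n\cO(V_n)\simeq (C_\infty\dq t^{m_1})\otimes_{C_\infty}\cdots\otimes_{C_\infty}(C_\infty\dq t^{m_s}).$$
\end{lemma}

\begin{proof}
By (L2), $V_n$ is cut out by the $a\in Q_n$ such that $ka\in m_i+Q$ for some $i$ and some $k\geq1$. These include the $m_i/n$, and each of them is divisible in $Q_\infty$ by some $m_i/n'$. So the left-hand side is the quotient of $C_\infty$ by all the $t^{m_i/n}$, and this quotient is reduced.

By induction on $s$, it remains to see that $I_f\to B$ is injective whenever $B$ is a reduced ring. We argue as in \cite{AH}. If $bf^{1/n}=0$ and $n'>n$, then $bf^{1/n'}$ is nilpotent, hence zero. So $b$ is killed by the transition map $f^{1/n-1/n'}$.
\end{proof}

Let $Z^r\subset X$ be the reduced closed subscheme where $\overline M{}^{\gp}$ has rank at least $r$, and let $Z^r_n\subset X_n$ be its reduced preimage. In a local model, $Z^r_n$ is cut out by the ideal
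$$J^r_n=P_n\setminus\bigcup_F F_n,$$
where $F$ runs over the faces of $P$ of corank $r$. Let $A_r\in\Qcoh(X_\infty)$ be the structure sheaf of $Z^r_\infty$. By Lemmas \ref{lem:local} and \ref{lem:idem}, it is an idempotent algebra whose category of modules is $\Qcoh(Z^r_\infty)$. We define
$$\cC_r=\ker\big(\Qcoh(Z^r_\infty)\to\Qcoh(Z^{r+1}_\infty)\big).$$
Thus $\cC_r$ consists of the $A_r$-modules $G$ with $A_{r+1}\otimes G=0$. Let $d$ be the maximal rank of $\overline M{}^{\gp}$.

\begin{proposition}\label{prop:sod}
The categories $\cC_r$ are dualizable, and
$$\Qcoh(X_\infty)=\langle\cC_d,\ldots,\cC_0\rangle.$$
For every localizing invariant $E$, the object $E(X_\infty)$ has a finite filtration with graded pieces $E(\cC_r)$.
\end{proposition}

\begin{proof}
If $G\in\cC_r$ and $G'\in\cC_{r'}$ with $r<r'$, then $G'$ is an $A_{r+1}$-module, so $\Hom(G,G')=\Hom(A_{r+1}\otimes G,G')=0$. Tensoring with the sequence $\cO=A_0\to A_1\to\cdots\to A_{d+1}=0$ gives every object a filtration with graded pieces in the $\cC_r$. The other claims follow from Theorem \ref{thm:Ef}.
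\end{proof}

\subsection{Resolving the strata}
Fix $r$, and put $S=Z^r\setminus Z^{r+1}$ and $S_n=Z^r_n\setminus Z^{r+1}_n$. Let $\widetilde S$ be the normalization of $Z^r$. By (L1) and (L2), \'etale locally on $X$ it is the disjoint union of the subschemes cut out by $P\setminus F$, for $F$ of corank $r$. So $\widetilde S$ is finite over $X$, and it is log regular for the log structure defined by $S\subset\widetilde S$.

Choose a log blow-up $S'\to\widetilde S$. Let $Y_n$ be the normalization of the closure of $S_n$ in $S'\times_XX_n$, and let $\partial Y_n$ be the reduced complement of $S_n$ in $Y_n$.

We describe these stacks over a strict henselization $R$ with chart $P$. For a face $F$ of corank $r$, let $B_{F,n}$ be the quotient of $R_n$ by $P_n\setminus F_n$. It is a log regular local ring with chart $F_n$. Over $\Spec B_{F,1}$, the scheme $S'$ is the log blow-up of an ideal generated by finitely many $u_0,\ldots,u_N\in F$. Let $W_{F,n}$ be the log blow-up of $\Spec B_{F,n}$ along the same elements. It is log regular, and it is covered by the affine open subsets
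\begin{equation}\label{eq:W}
\Spec B_{F,1}\times_{\Spec\bZ[F]}\Spec\bZ[\tfrac1nQ_i],\qquad 0\leq i\leq N,
\end{equation}
where $Q_i\subset F^{\gp}$ is the saturation of the monoid generated by $F$ and the $u_j-u_i$.

\begin{lemma}\label{lem:Y}
The stacks $Y_n$ are proper over $X$ and form a tower, with $Y^{(n)}=\coprod_FW_{F,n}$. If $S'$ is regular with simple normal crossing boundary $D_1\cup\cdots\cup D_k$, then for every $I\subset\{1,\ldots,k\}$ the reduced preimage $Y_{n,I}\subset Y_n$ of $\bigcap_{i\in I}D_i$ is regular. This includes $Y_{n,\varnothing}=Y_n$.
\end{lemma}

\begin{proof}
The chart and the elements $u_i$ spread out to an \'etale neighbourhood of $x$, and we can form $\coprod_F[W_{F,n}/\mu_n(P)]$ there. By \eqref{eq:W}, this stack is finite over $S'\times_XX_n$. It has a smooth atlas obtained from \eqref{eq:W} by replacing $\frac1nQ_i$ with $\frac1nQ_i\oplus P^{\gp}$, into which $F$ embeds diagonally. This atlas is log smooth over $\widetilde S$. So the stack is normal and contains $S_n$ as a dense open substack. It is therefore the restriction of $Y_n$, which proves the first statement.

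If $S'$ is regular, the characteristic monoids of $W_{F,1}$ are free, hence so are those of $W_{F,n}$. Locally on $W_{F,1}$, each $D_i$ is empty or is defined by one basis element. By (L1) and (L2), the subscheme of $W_{F,n}$ defined by the $n$-th roots of these elements, for $i\in I$, is regular. It is the pull-back of $Y_{n,I}$, and regularity descends along faithfully flat maps.
\end{proof}

Since $Y_n$ is reduced, we have a morphism of towers $g\colon (Y_n)\to (Z^r_n)$. Put
$$\cC(Y)=\ker\big(\Qcoh(Y_\infty)\to\Qcoh(\partial Y_\infty)\big).$$

\begin{theorem}\label{thm:inv}
For every log blow-up $S'\to\widetilde S$, the functor $g^*$ restricts to an equivalence $\cC_r\simeq\cC(Y)$.
\end{theorem}

\begin{proof}
Each of the three steps can be checked on local models, by Lemma \ref{lem:local}.

\emph{Step 1: $g^*$ and $g_*$ restrict to an adjunction between $\cC_r$ and $\cC(Y)$.}
Both $Z^{r+1}_n$ and $\partial Y_n$ are the reduced vanishing loci of a finite set of generators of $J^{r+1}_1$. Applying Lemma \ref{lem:idem} to $R$ and to the open subsets \eqref{eq:W}, we get $g^*A_{r+1}\simeq\cO_{\partial Y_\infty}$. So $g^*$ maps $\cC_r$ to $\cC(Y)$. By the projection formula, $g_*$ maps $\cC(Y)$ to $\cC_r$.

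\emph{Step 2: $g^*$ is fully faithful on $\cC_r$.}
The unit of the adjunction is $G\to G\otimes g_*\cO$. So it suffices to show that the cone of $A_r\to g_*\cO$ is an $A_{r+1}$-module. By (L3), this map is locally
$$R_\infty/(J^r_\infty)\longrightarrow\bigoplus_FB_{F,\infty}.$$
It is injective, because the source is reduced and its spectrum is covered by the $\Spec B_{F,\infty}$. An element $a\in J^{r+1}_\infty$ lies in at most one face of corank $r$. Thus $t^a$ kills all the summands but at most one, and the source surjects onto each summand. Hence $t^a$ kills the cokernel, as required.

\emph{Step 3: $g_*$ is conservative on $\cC(Y)$.}
Let $G\in\cC(Y)$ satisfy $g_*G=0$, and restrict it to $W=\varprojlim_nW_{F,n}$. Choose $m$ in the relative interior of $F$ with $m-u_0\in F$. The boundary of $W_{F,n}$ is the vanishing locus of $t^m$. By Lemma \ref{lem:idem}, our hypotheses read
\begin{equation}\label{eq:hyp}
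I_{t^m}\otimes G\simeq G,\qquad \RG(W,G)=0.
\end{equation}

Let $L_n\subset\cO_W$ be the ideal generated by $t^{u_0/n},\ldots,t^{u_N/n}$. On the $i$-th open subset \eqref{eq:W} it is generated by the non-zero-divisor $t^{u_i/n}$. So $L_n$ is a line bundle with $L_n^{n}\simeq L_1$, and its generators define a map
$$h_n\colon W\to\bP^N_{\bZ},\qquad h_n^*\cO(1)\simeq L_n.$$
The integer $N$ does not depend on $n$, and $h_1$ is affine.

By the choice of $m$ we have $t^{m/n}\cO_W\subset L_n\subset\cO_W$. So, for $j\geq0$, multiplication by $t^{jm/n}$ on $L_n^{j}$ factors through $\cO_W$. By \eqref{eq:hyp} it follows that $t^{jm/n}$ kills $H^*(W,G\otimes V\otimes L_n^j)$ for every $V\in\Perf(\bZ)$. By Beilinson's theorem, every $H\in\Perf(\bP^N_{\bZ})$ has a filtration with $N+1$ graded pieces $V_j\otimes\cO(j)$, where $V_j\in\Perf(\bZ)$ and $0\leq j\leq N$. Therefore $t^{cm/n}$ kills $H^*(W,G\otimes h_n^*H)$, where $c=N(N+1)/2$.

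Now fix $l\in\bZ$ and take $H=\cO(ln)$. We find that $H^*(W,G\otimes L_1^l)$ is killed by $t^{cm/n}$ for every $n$, and hence by $t^{\varepsilon m}$ for every positive $\varepsilon\in\Gamma$. On the other hand, by \eqref{eq:hyp} this module is unchanged by tensoring with $I_{t^m}$, that is, by taking a colimit along multiplications by such elements. So it vanishes. As this holds for all $l$, we get $h_{1*}G=0$. Since $h_1$ is affine, $G=0$.

A fully faithful functor with a conservative right adjoint is an equivalence, so the proof is complete.
\end{proof}

\begin{corollary}\label{cor:filt}
Choose $S'$ regular with simple normal crossing boundary $D_1\cup\cdots\cup D_k$, which is possible by \textup{(L4)}. Then for every localizing invariant $E$,
$$E(\cC_r)\simeq\varinjlim_n\ \tfib_{I\subset\{1,\ldots,k\}}E(Y_{n,I}).$$
In particular, if $E$ vanishes on regular noetherian tame stacks with separated diagonal, then $E(X_\infty)=0$.
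\end{corollary}

\begin{proof}
Let $O_i\in\Qcoh(Y_\infty)$ be the structure sheaf of $Y_{\infty,\{i\}}$. Locally $D_i$ is defined by a monomial $f_i$, and the boundary by $f_1\cdots f_k$. By Lemma \ref{lem:idem}, the $O_i$ are idempotent and $\cO_{Y_{\infty,I}}\simeq\bigotimes_{i\in I}O_i$. Since $I_{f_1\cdots f_k}\simeq\bigotimes_i I_{f_i}$, an object lies in $\cC(Y)$ exactly when its tensor product with each $O_i$ is zero.

For $I\subset\{j+1,\ldots,k\}$, let $\cD_{j,I}\subset\Qcoh(Y_{\infty,I})$ consist of the objects whose tensor products with $O_1,\ldots,O_j$ are zero. The functor
$$O_j\otimes-\colon\cD_{j-1,I}\to\cD_{j-1,I\cup\{j\}}$$
has kernel $\cD_{j,I}$, and its right adjoint is fully faithful and preserves colimits. By Theorem \ref{thm:Ef} and induction on $j$, the object $E(\cD_{k,\varnothing})=E(\cC(Y))$ is the stated total fiber. Now apply Theorem \ref{thm:inv}. The last claim follows from Proposition \ref{prop:sod} and Lemma \ref{lem:Y}.
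\end{proof}

\begin{remark}
For $r=0$ and a log blow-up $X'\to X$, the stack $Y_n$ is the root stack $X'_n$, by \eqref{eq:chart} and \eqref{eq:W}. So every localizing invariant satisfies the blow-up formula
$$E(X_\infty)\simeq E(X'_\infty)\times_{E(\partial X'_\infty)}E(\partial X_\infty),$$
in which no infinitesimal thickenings of the boundaries appear.
\end{remark}

\section{Homotopy K-theory of abelian orbifolds}

This section is independent of the previous one. We compare two motivic spectra over the coarse space, after reducing to the case of a field by a base change theorem.

\subsection{Motivic spectra of linear categories}
Let $T$ be a noetherian algebraic space of finite dimension. We use the six operations on the stable motivic category $\mathrm{SH}(T)$, without separatedness assumptions \cite{CD,Kh}. In particular $f_!=f_*$ for $f$ proper, and $f_!$ is left adjoint to $f^*$ for $f$ \'etale.

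Consider presheaves of modules over connective K-theory $K_{\geq0}$ on smooth $T$-spaces. Let $\cM(T)$ be the full subcategory of $\bA^1$-invariant Nisnevich sheaves $F$ which are \emph{periodic}. This means that the Bott class $\beta\in K_0(\bP^1,\infty)$ induces equivalences $F(U)\simeq F(U\times\bP^1,U\times\infty)$. The localization functor $L$ onto $\cM(T)$ is symmetric monoidal and compatible with pull-backs. By \cite[Proposition 3.2 and Sections 4--5]{Ho2}, $\cM(T)$ is the category of $\KGL$-modules in $\mathrm{SH}(T)$.

For a small $\Perf(T)$-linear category $\cC$ and a map $U\to T$, put $\cC_U=\cC\otimes_{\Perf(T)}\Perf(U)$. By Nisnevich descent and the projective bundle formula, the presheaf $U\mapsto\KH(\cC_U)$ is an object of $\cM(T)$. We denote it by $\KGL^{\cC}$.

\begin{lemma}\label{lem:conn}
The object $\KGL^{\cC}$ is the localization of the presheaf $U\mapsto K_{\geq0}(\cC_U)$.
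\end{lemma}

\begin{proof}
The map $K\to\KH$ is an $\bA^1$-equivalence, so we must show that $L$ kills $U\mapsto K_{<0}(\cC_U)$. This presheaf is a colimit of finite extensions of shifts of its homotopy presheaves, which are modules over the presheaf of rings $K_0$. Zariski locally $K_0$ is $\bZ$, and $\beta$ has rank zero. So $\beta$ is both zero and invertible in the ring $L(K_0)$. This ring therefore vanishes, and so do all its modules.
\end{proof}

Call $\cC$ \emph{finite} if there is a Nisnevich cover of $T$ by schemes $\Spec R$ over which $\cC$ becomes $\Perf(\cA)$, for a connective dg-algebra $\cA$ with $H^0(\cA)$ finite as an $R$-module. For $\cC=\Perf(T)$ the next statement is the base change theorem for $\KGL$ \cite{Ci}. We adapt the Kan extension argument of Bhatt--Lurie and Mathew recorded in \cite[Appendix A]{EHKSY}.

\begin{proposition}\label{prop:bc}
If $\cC$ is finite, then for every $f\colon T'\to T$ the natural map $f^*\KGL^{\cC}\to\KGL^{\cC_{T'}}$ is an equivalence.
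\end{proposition}

\begin{proof}
The question is Nisnevich local, so let $T=\Spec R$, $T'=\Spec R'$ and $\cC=\Perf(\cA)$. For a derived commutative $R$-algebra $B$, let $V(B)$ be the space of finitely generated projective modules over $\cA\otimes_RB$. By \cite[Proposition A.0.1]{EHKSY}, $V$ is left Kan extended from smooth $R$-algebras provided that:
\begin{enumerate}
\item $V$ preserves filtered colimits;
\item $V$ takes henselian surjections to maps which are surjective on $\pi_0$;
\item $V$ preserves fiber products of pairs of henselian surjections.
\end{enumerate}
Condition (1) is clear, and (3) is Milnor patching for connective rings \cite[Section 16.2]{Lu}. For (2), finitely generated projective modules are given by idempotent matrices over $H^0(\cA\otimes_RB)$. This is a finite $H^0(B)$-algebra, and idempotents in finite algebras lift along henselian pairs.

The colimits in this Kan extension are sifted, so they commute with group completion. Thus $B\mapsto K_{\geq0}(\cA\otimes_RB)$ is also left Kan extended from smooth $R$-algebras. Its restriction to smooth $R'$-algebras is therefore the presheaf pull-back of its restriction to smooth $R$-algebras. The same holds for $K_{\geq 0}$ itself. We conclude by applying $L$ and Lemma \ref{lem:conn}.
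\end{proof}

Let $\alpha$ be a $\bG_m$-gerbe on $T$, and $\Perf(T,\alpha)$ the category of twisted perfect complexes. These generate all twisted sheaves \cite{HR}, so the category is compatible with base change. Nisnevich locally, $\alpha$ is split by a finite \'etale cover and so comes from an Azumaya algebra. Hence $\Perf(T,\alpha)$ is finite. We write $\KGL^\alpha$ for its motivic spectrum.

\begin{definition}\label{def:KHc}
For $f\colon T\to X$ of finite type, we set
$$\KH_c(T/X,\alpha)=\RG(X,f_!\KGL^\alpha).$$
If $T$ is an increasing union of open subspaces of finite type over $X$, we take the colimit over these.
\end{definition}

Two properties make this computable. First, a closed subspace $Z\subset T$ with open complement $U$ gives, by Proposition \ref{prop:bc}, a fiber sequence
\begin{equation}\label{eq:loc}
\KH_c(U/X,\alpha)\to\KH_c(T/X,\alpha)\to\KH_c(Z/X,\alpha).
\end{equation}
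Second, $\KH_c(T/X,\alpha)=\KH(T,\alpha)$ when $T$ is proper over $X$.

\subsection{The space of characters}

\begin{definition}
An \emph{abelian orbifold} over $X$ is an algebraic stack $p\colon\cX\to X$ which, \'etale locally on $X$, has the form $[\Spec C/G]\to\Spec R$. Here $G$ is the Cartier dual of a finite abelian group $A$, and $C$ is a finite $A$-graded $R$-algebra with $C_0=R$.
\end{definition}

This is the local structure of tame stacks with abelian stabilizers \cite{AOV}. Root stacks are examples, by \eqref{eq:chart}.

The category $\Perf(\cX)$ is finite over $X$. Indeed, Nisnevich locally a presentation as above exists after a finite \'etale cover. The push-forward of $\bigoplus_{a\in A}C(a)$ along this cover is a vector bundle and a projective generator, and its endomorphism algebra is finite. We write $\KGL^{\cX}$ for the associated motivic spectrum.

Let $\Lambda=R^1p_*\bG_m$ on the small \'etale site of $X$. Over the strict henselization at $x$, the graded form of Nakayama's lemma shows that every line bundle on $\cX$ is a shift $C(a)$. Hence
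\begin{equation}\label{eq:stalk}
\Lambda_x=A/A_x,
\end{equation}
where $A_x$ is the group of degrees of the homogeneous units. The condition $a\in A_x$ is open in $x$. So $\Lambda$ is represented by a noetherian algebraic space, and the projection $\pi\colon\Lambda\to X$ is \'etale and of finite type.

The line bundles $\cL$ which locally represent the tautological section of $\pi^*\Lambda$ form a $\bG_m$-gerbe on $\Lambda$. Consider the perfect complexes on $\cX\times_X\Lambda$ which, \'etale locally on $\Lambda$, have the form $p^*H\otimes\cL$. Since $p^*$ is fully faithful, they form a category of twisted perfect complexes on $\Lambda$. We fix the sign of the gerbe $\alpha$ so that this category is $\Perf(\Lambda,\alpha)$. The inclusion
$$\Phi\colon\Perf(\Lambda,\alpha)\to\Perf(\cX\times_X\Lambda)$$
is $\Perf(\Lambda)$-linear, so it gives a map $\KGL^\alpha\to\pi^*\KGL^{\cX}$.

\begin{theorem}\label{thm:FM}
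The adjoint map $\pi_!\KGL^\alpha\to\KGL^{\cX}$ is an equivalence. In particular $\KH_c(\Lambda/X,\alpha)\simeq\KH(\cX)$.
\end{theorem}

\begin{proof}
Pull-backs to the residue fields of $X$ are jointly conservative on $\mathrm{SH}(X)$ \cite[Proposition B.3]{BH}. Let $k$ be such a field. By Proposition \ref{prop:bc} and base change for $\pi_!$, the pull-back of our map to $k$ is the map defined in the same way by $\Phi_k$. Now $\pi\colon\Lambda_k\to\Spec k$ is finite \'etale.

Let $\cG$ be the reduced fiber of $\cX$ over $k$. In terms of a projective generator, the functor $\Perf(\cX)_k\to\Perf(\cG)$ is induced by a map of connective dg-algebras which is surjective on $H^0$ with nilpotent kernel. This remains true after tensoring with a smooth $k$-algebra, and $\KH$ inverts such maps \cite[Section 3]{LT}. So the target of our map is $\KGL^{\cG}$.

Over a separable closure of $k$, a homogeneous non-unit of $C$ is nilpotent, because one of its powers is a non-unit scalar. In the quotient by these elements, every nonzero homogeneous element is a unit. This quotient presents a gerbe, which is the base change of $\cG$. All its graded modules are sums of shifts. By \eqref{eq:stalk}, the distinct shifts are indexed by the geometric points of $\Lambda_k$; they are mutually orthogonal and have only scalar endomorphisms. By Galois descent, the functor
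$$\Psi=\mathrm{pr}_{\cG*}\circ\Phi\colon\Perf(\Lambda_k,\alpha)\to\Perf(\cG)$$
is an equivalence. It identifies $\KGL^{\cG}$ with $\pi_*\KGL^\alpha$.

The base change of $\Psi$ to $\Lambda_k$ identifies $\Phi$ with push-forward along the diagonal of $\Lambda_k\times_k\Lambda_k$. So our map $\pi_!\KGL^\alpha\to\pi_*\KGL^\alpha$ is adjoint to the inclusion of the diagonal summand in $\pi^*\pi_*\KGL^\alpha$. This is the canonical equivalence $\pi_!\simeq\pi_*$ for a finite \'etale morphism, see \cite[Section 5]{Ho1}.
\end{proof}

\section{Applications to Kummer flat K-theory}

We now combine the two previous sections. We then deduce the nilpotence theorem, and work out what the formula says in some examples.

\subsection{The structure theorem}
Let $X$ be a log scheme. The universal roots on $X_n$ attach a line bundle to each section of $\frac1n\overline M{}^{\gp}$, and the sections of $\overline M{}^{\gp}$ give bundles pulled back from $X$. In a local model the ring $R_n$ has no homogeneous units of nonzero degree. So, by \eqref{eq:stalk}, the space of characters of $X_n$ is
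$$\Lambda_n=\overline M{}^{\gp}\otimes(\tfrac1n\bZ/\bZ).$$
This is a form of Kato's computation of Kummer flat Picard groups, see \cite[Section 3.1]{Ni1}. The maps $\Lambda_n\to\Lambda_{n'}$ are open immersions, compatible with the gerbes and with the functors $\Phi$. Their union is
$$\Lambda=\overline M{}^{\gp}\otimes\Gamma/\bZ.$$
Note that $\alpha$ is trivial wherever the tautological weight lifts to $\overline M{}^{\gp}\otimes\Gamma$.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item For every fs log scheme $X$ we have $\KH(X_\infty)\simeq\KH_c(\Lambda/X,\alpha)$.
\item If $X$ is log regular, then $\Perf(X_\infty)$ is K-regular. Hence, for all $s$,
$$K((X\times\bA^s)_\infty)\simeq K(X_\infty)\simeq\KH_c(\Lambda/X,\alpha).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the colimit over $n$ of Theorem \ref{thm:FM}. For (2), recall that $K\simeq\KH$ on regular noetherian tame stacks with separated diagonal \cite[Section 4]{HK}. So the invariants $N_s$ vanish on these stacks, and Corollary \ref{cor:filt} gives $N_s(X_\infty)=0$. Thus $K(X_\infty)\simeq\KH(X_\infty)$, and we apply (1).
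\end{proof}

Let $\bQ(j)$ denote rational motivic cohomology in the sense of \cite[Section 14]{CD}, so that $\KGL_{\bQ}\simeq\bigoplus_j\bQ(j)[2j]$. We write $\bQ[\Lambda](j)$ for $\pi_!\bQ(j)$.

\begin{corollary}\label{cor:rat}
If $X$ is log regular, then
$$K_i(X_\infty)\otimes\bQ\simeq\bigoplus_jH^{2j-i}(X,\bQ[\Lambda](j)).$$
\end{corollary}

\begin{proof}
Modules over $\KGL_{\bQ}$ satisfy \'etale descent \cite[Section 14.3]{CD}. So $\KGL^\alpha_{\bQ}$ is the twist of $\KGL_{\bQ}$ by the composite
$$\Lambda\to B^2\bG_m\to B\mathrm{GL}_1(\KH_{\bQ}).$$
Both arrows are maps of sheaves of spectra, because line bundles form a Picard stack. The second factors through the simply connected cover of its target, which is rational. Since $\Lambda$ is torsion, the composite is null. Hence $\KGL_{\bQ}^\alpha\simeq\KGL_{\bQ}$, and we apply Theorem \ref{thm:main}.
\end{proof}

\subsection{The nilpotence theorem}

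\begin{corollary}\label{cor:nil}
Let $\Spec R$ be a log scheme with a chart $P$, such that all the rings $R_n$ of \eqref{eq:chart} are log regular. Then $R_\infty=\varinjlim_nR_n$ is K-regular.
\end{corollary}

\begin{proof}
Take a class in $\pi_iN_s(R_n)$. Apply Theorem \ref{thm:main} to $\Spec R_n$ and to the sequence of integers $n'/n$, for $n'\geq n$. The class then dies on the root stack of some index $n'/n$. The map $\Spec R_{n'}\to\Spec R_n$ factors through this stack, so the class dies in $\pi_iN_s(R_{n'})$.
\end{proof}

The hypothesis holds for every log regular local ring with a chart $P$ isomorphic to the characteristic monoid at the closed point. It also holds for $R=B[P]$ with $B$ regular. In the second case, if $P$ has no nonzero units, we get $K(B[P_\infty])\simeq\KH(B[P_\infty])\simeq K(B)$. This is the theorem of \cite{Gu,CHWW1,CHWW2} for normal monoids.

\subsection{Examples}
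In the examples we take $\Gamma=\bQ$.

\begin{example}[Normal crossings]\label{ex:nc}
Let $X$ be regular with a normal crossing divisor $D$. A weight has one coordinate for each branch of $D$. Lifting the coordinates to $[0,1)$ trivializes $\alpha$.

Suppose first that $D$ is simple, with components $\iota_i\colon D_i\to X$. Then $\Lambda$ is the fiber product over $X$ of the \'etal\'e spaces of the sheaves $\iota_{i*}(\bQ/\bZ)$. Splitting off the zero section of each factor gives
$$\pi_!\mathbf 1\simeq\bigotimes_i\Big(\mathbf 1\oplus\bigoplus_{\chi\neq0}\iota_{i*}\mathbf 1\Big).$$
Theorem \ref{thm:main} thus becomes the formula of Hagihara and Nizio{\l},
$$K_{\Kfl}(X)\simeq\bigoplus_I\ \bigoplus_{(\bQ/\bZ\setminus0)^I}K\Big(\bigcap_{i\in I}D_i\Big).$$

For general $D$, let $\Lambda^r\subset\Lambda$ be the locus of weights with exactly $r$ nonzero coordinates. By \eqref{eq:loc}, $K_{\Kfl}(X)$ has a finite filtration with graded pieces $\bigoplus_TK(T)$, where $T$ runs over the connected components of $\Lambda^r$. Each $T$ is a finite \'etale cover of the normalization of a closed stratum of codimension $r$. Some of these covers are nontrivial as soon as monodromy permutes the branches. In \cite[Theorem C]{SST2} only the normalizations themselves appear, and that statement has to be modified in this case.

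For instance, let $q$ be odd, let $a\in\bF_q$ be a non-square, and let $D\subset\bA^2_{\bF_q}$ be the curve $y^2=x^2(x+a)$. The normalized strata are affine spaces over $\bF_q$, so their groups $K_1$ are killed by $q-1$. A pair of distinct nonzero weights at the node gives a component $\Spec\bF_{q^2}$ of $\Lambda^2$. The part of the filtration with $r\leq1$ is a sum of copies of $K(\bF_q)$, so its $\pi_0$ is torsion-free. Hence $\pi_1K_{\Kfl}(X)$ surjects onto $\bF_{q^2}^\times$, and it is not killed by $q-1$.
\end{example}

\begin{example}[A Brauer class]
Let $X$ be the real cone $x^2+y^2+z^2=0$ with boundary $z=0$. At the vertex, the characteristic monoid is generated by the classes $u,v,w$ of $x+iy$, $x-iy$, $z$, with $u+v=2w$. The weight $u/2\equiv v/2$ is a real point of $\Lambda$. The line bundle attached to $u/2$ is identified with its conjugate by $f=(x+iy)/z$, and $f\bar f=-1$. So at this point $\alpha$ is the class of the quaternions.
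\end{example}

\begin{example}[Negative K-theory]\label{ex:cube}
Let $\Sigma$ be the fan over the faces of the cube with vertices $(\pm1,\pm1,\pm1)$ in $N=\bZ^3$. Let $X$ be the corresponding projective toric threefold over a field $k$. We show that $\pi_{-1}K_{\Kfl}(X)$ has infinite rank. In particular, $K_{\Kfl}(X)$ is neither a sum nor a filtered colimit of K-theory spectra of regular tame stacks.

For $\sigma\in\Sigma$, let $U_\sigma$ be the affine chart and $\Lambda_\sigma$ the stalk of $\Lambda$ on its closed orbit. The root stacks of $U_\sigma$ are $\bA^1$-homotopy equivalent to their closed orbits, which are trivial gerbes over a torus. By Theorem \ref{thm:main}, $K_0(U_{\sigma,\infty})=\bZ[\Lambda_\sigma]$ and the negative K-groups vanish. Consider the Mayer--Vietoris spectral sequence
$$E_2^{p,q}=H^p(\Sigma,K_q(U_{\sigma,\infty}))\Rightarrow K_{q-p}(X_\infty).$$
Here $H^p(\Sigma,-)$ is computed by the cellular complex of the dual octahedron, whose term of degree $p$ is a sum over the cones of dimension $3-p$. The group $E_2^{3,1}$ is the quotient of $K_1(\bG_m^3)=k^\times\oplus N^\vee$ by a subgroup containing $k^\times$ and $\rho^\perp$ for all rays $\rho$, so it is finite. No other differential can affect $E_2^{1,0}$. It therefore suffices to show that $H^1(\Sigma,\bC[\Lambda])$ is infinite-dimensional.

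Let $N_\sigma$ be the lattice of points of $N$ in the span of $\sigma$. By Fourier transform, $\bC[\Lambda_{n,\sigma}]$ is the space of functions on $N_\sigma/nN_\sigma$. So $\bC[\Lambda_n]$ is the sum, over $\gamma\in N/nN$, of the constant sheaves on the sets $\{\sigma:\gamma\in N_\sigma/nN_\sigma\}$. For $\gamma=(0,0,b)$ with $b\neq0$, this set consists of the six maximal cones and the four cones over the vertical edges. In the octahedron it is the equator together with the two poles, so it contributes a line to $H^1$. These $n-1$ classes remain independent at every level $n'$, as one sees from their components at the lifts $(0,0,b)\in N/n'N$. This proves the claim.
\end{example}

\end{document}
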